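\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\forb{{\mathrm{forb}}}
\def\ex{{\mathrm{ex}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ncols}[1]{\| #1 \|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Forbidding extensions of arbitrary matrices -- on the product conjecture of Anstee, Sali and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anstee, Sali and Wu conjecture that $\mathrm{forb}(n,F)$ is attained, up to a constant factor, by a set of columns of a product of identity, identity-complement and triangular matrices. We prove that for every matrix $F$ and all large $j$, the extension $\mathbf 1_j\times F$ has such a near-extremal matrix inside a product of boundedly many identity matrices. For simple $F$ its forbidden number is then of the order of a simplicial Tur\'an number. At the level of exponents we prove the conjecture for every simple matrix $G$ in which at most $X(G)$ rows contain a 0. As an application we find the order of magnitude for all $r$-extensions of $C_6$, $C_{10}$ and large theta graphs, which gives exponents $r-1+1/\ell$ for every $\ell\ge2$. In the other direction, the conjecture fails for families: five explicit configurations are avoided by $\Omega(n^{9/4})$ columns, but by only $O(n^2)$ columns of any product. The case of a general single configuration remains open.
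\end{abstract}

\section{Introduction}
A (0,1)-matrix $A$ is \emph{simple} if its columns are distinct. We identify it with the hypergraph on its rows whose edges are the supports of the columns, and we write $\ncols{A}$ for the number of columns. If some submatrix of $A$ equals $F$ after permuting rows and columns, then $F$ is a \emph{configuration} in $A$, written $F\prec A$. Otherwise $A$ \emph{avoids} $F$. The largest $\ncols A$ over simple $n$-rowed matrices avoiding $F$ is $\forb(n,F)$. For a simple matrix $S$, the largest number of columns of $S$ that together avoid $F$ is $\forb(S,F)$. The same notation is used for a family $\mathcal F$ of forbidden configurations. See \cite{survey} for background.

\begin{defn}
The product $A\times B$ has one column for each way of stacking a column of $A$ on a column of $B$. Let $I_m$, $I_m^c$ and $T_m$ be the identity matrix, its (0,1)-complement, and the matrix with 1's exactly on and above the diagonal. Then $U^{a,b,c}_m$ is the product of $a$ copies of $I_m$, $b$ copies of $I_m^c$ and $c$ copies of $T_m$. Let $X(F)$ be the least $p$ such that $F\prec U^{a,b,c}_m$ whenever $a+b+c=p$ and $m$ is large.
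\end{defn}

Anstee and Sali \cite{AS05} conjectured that $\forb(n,F)=\Theta(n^{X(F)-1})$. Anstee, Sali and Wu \cite{ASW} refuted this by showing $\forb(n,\one_{r-2}\times C_4)=\Theta(n^{r-1/2})$ for $r\ge4$. Here $\one_j$ is the column of $j$ 1's, and a graph stands for its incidence matrix. They proposed a replacement, in which one may delete columns from the product.

\begin{conj}\label{conj}\cite{ASW}
For every $F$ there are $a,b,c\ge0$ such that, with $p=a+b+c$,
\[\forb(n,F)=\Theta\big(\forb(U^{a,b,c}_{n/p},F)\big).\]
\end{conj}

We study extensions of an arbitrary matrix. Let $F$ be a $k$-rowed (0,1)-matrix with at least one 1, in which no column occurs more than $\mu$ times. For $j\ge1$ put
\[G=\one_j\times F,\qquad d=k-1+\lceil\log_2\mu\rceil,\qquad
\forb_I(x,G)=\max_{0\le h\le j+k}\forb\big(U^{h,0,0}_{\lfloor x/h\rfloor},G\big),\]
where the term $h=0$ is 1. Thus $d=k-1$ when $F$ is simple. Let $\Delta_G$ be the simplicial complex of all subsets of supports of columns of $G$. Let $\ex(n,\Delta_G)$ be the largest number of faces of a complex on $n$ vertices with no subcomplex isomorphic to $\Delta_G$; these Tur\'an numbers are studied in \cite{CPS,AGLP}. The \emph{exponent} of a function $f$ is $\limsup \log f(n)/\log n$. Our main result is the following.

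\begin{theorem}\label{main}
We have $\forb(n,G)=\Omega(\forb_I(n,G))$ and
\begin{equation}\label{sum}
\forb(n,G)=O\Big(\sum_{i=0}^{\lfloor\log_2 n\rfloor}2^{id}\,\forb_I(n/2^i,G)\Big).
\end{equation}
If $F$ is simple, then $\forb_I(n,G)=\Theta(\ex(n,\Delta_G))$. Moreover:
\begin{enumerate}
\item[(a)] If $j>d$, then $\forb(n,G)=\Theta(\forb_I(n,G))$.
\item[(b)] Let $F$ be simple with $X(G)\ge k$, and let $\gamma$ be the exponent of $\forb_I(n,G)$. Then $\forb(n,G)$ has exponent $\max\{k-1,\gamma\}$, and so does $\forb(U^{a,b,c}_{n/p},G)$ for some $a,b,c$. If $\forb_I(n,G)=\Theta(n^\gamma)$ and $\gamma\ne k-1$, then $\forb(n,G)=\Theta(n^{k-1}+n^\gamma)$.
\end{enumerate}
\end{theorem}

Part (a) is Conjecture~\ref{conj} for all long extensions, except that the number of factors is chosen from a finite list and may depend on $n$. It applies to every simple matrix in which at least half of the rows, but not the only nonzero rows, consist of 1's. The hypothesis of (b) is mild.

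\begin{proposition}\label{XG}
Let $\chi$ be the least number of classes into which the nonzero rows of $F$ can be split so that no two rows in a class have a common 1. Then $X(G)\ge k$ if $j\ge k-\chi$. Also $X(G)\ge k$ for every $j$ if any two rows of $F$ have a common 0, or if no row of $F$ is entrywise at most another.
\end{proposition}
\begin{proof}
Two rows of one identity factor have no common 1. So a product of identity matrices containing $G$ has at least $j+\chi$ factors. Two rows of $I_m^c$ have no common 0, and two rows of $T_m$ are comparable. So in the other two cases $U_m^{0,k-1,0}$, respectively $U_m^{0,0,k-1}$, avoids $F$.
\end{proof}

For a graph $H$, let $\ex_r(n,H^{(r)})$ be the Tur\'an number of the $r$-uniform hypergraph $H^{(r)}=\one_{r-2}\times H$. The theta graph $\theta_{\ell,t}$ consists of $t$ internally disjoint paths of length $\ell$ with the same two ends.

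\begin{theorem}\label{graphs}
Let $H$ be a graph with $k$ vertices, minimum degree at least 2 and treewidth 2, and let $r\ge3$. Then
\[\forb_I(n,\one_{r-2}\times H)=\Theta\big(n^{r-1}+\ex_r(n,H^{(r)})\big).\]
If $H=C_{2\ell}$ with $\ell\in\{2,3,5\}$, or $H=\theta_{\ell,t}$ with $\ell\ge2$ and $t\ge t_0(\ell)$, then for every $r\ge 3$
\[\forb(n,\one_{r-2}\times H)=\Theta\big(n^{k-1}+n^{r-1+1/\ell}\big).\]
\end{theorem}

The case $H=C_4$ is the theorem of \cite{ASW}. It was known that complete products do not give the right order for families \cite{AKRS}, but the construction for $\{I_2\times I_2,T_2\times T_2\}$ is a $C_4$-free graph and so still lies inside a product. We show that this can fail by a power of $n$.

\begin{theorem}\label{family}
There is a family $\mathcal F$ of five simple matrices such that $\forb(n,\mathcal F)=\Omega(n^{9/4})$, while $\forb(U^{a,b,c}_{n/p},\mathcal F)=O(n^2)$ for all fixed $a,b,c$.
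\end{theorem}

The closest earlier work on Theorem~\ref{main} concerns uniform hypergraphs. For fixed uniformity, F\"uredi and Luo \cite{FL} reduce forbidden traces of graphs to clique counts. Wu \cite{Wu} uses a restriction argument to get bounds that are polynomial in the uniformity. Here the column sums are unrestricted, and the task is to lose only a constant factor. Our cleaning step is a simple case of F\"uredi's delta-system method \cite{Fur}, and the sampling is in the spirit of Clarkson and Shor \cite{CS}.

\section{Proof of the main theorem}
An $h$-partite $h$-uniform hypergraph is \emph{$L$-thick} if it has an edge and every $(h-1)$-subset of an edge lies in at least $L$ edges. Isolated vertices are allowed, and so is the case $h=0$ of a single empty edge.

\begin{proposition}\label{clean}
Let $A$ be a nonempty $u$-partite $u$-uniform hypergraph and let $L\ge1$. For some set $J$ of parts, the projection $A_J$ of $A$ to these parts contains an $L$-thick hypergraph $B$ with $\ncols B\ge \ncols A/(2(2uL)^u)$.
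\end{proposition}
\begin{proof}
We may assume $u\ge1$. Choose $J$ to maximize $\ncols{A_J}(2uL)^{-|J|}$. Then $\ncols{A_J}\ge\ncols A(2uL)^{-u}$, and $\ncols{A_{J-i}}\le\ncols{A_J}/(2uL)$ for all $i\in J$. As long as some $(|J|-1)$-set lies in at least one but fewer than $L$ edges, delete these edges. At most $L\sum_{i\in J}\ncols{A_{J-i}}\le\ncols{A_J}/2$ edges are lost.
\end{proof}

In the rest of this section \emph{thick} means $L$-thick with $L=j+k+\mu$, and implied constants depend on $G$. In a thick hypergraph the 0's of $G$ cost nothing.

\begin{proposition}\label{zeros}
Let $B$ be thick and $h$-uniform. Then $G\prec B$ if and only if every repeated column of $G$ has fewer than $h$ 1's, and the nonzero rows of $G$ can be mapped injectively to vertices of $B$ so that the support of each column goes into an edge.
\end{proposition}
\begin{proof}
The conditions are clearly necessary. Suppose they hold. Then $h\ge1$, so $B$ has at least $L$ vertices, and we can extend the injection to all $j+k$ rows. Let $W$ be its image, and let $S\subseteq W$ be the image of the support of a column. Take an edge $e\supseteq S$, and replace the vertices of $e\setminus S$ one at a time by vertices outside $W$, keeping an edge at each step. Each step has at least $L-|W|=\mu$ choices. We end with an edge that meets $W$ exactly in $S$. If $|S|<h$, the last step gives at least $\mu$ such edges.
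\end{proof}

Hence a thick hypergraph that avoids $G$ has $h\le j+k$, and it still avoids $G$ after isolated vertices are added. Let $\tau(x)\ge1$ be the largest number of edges of a thick hypergraph on at most $x$ vertices that avoids $G$. This is a nondecreasing function, and $\forb(n,G)\ge\tau(n)$.

\begin{proposition}\label{tau}
\begin{enumerate}
\item[(i)] A simple matrix with at most $x$ rows and column sums at most $b$ that avoids $G$ has $O_b(\tau(x))$ columns.
\item[(ii)] $\tau(2x)=O(\tau(x))$.
\item[(iii)] $\forb_I(x,G)=\Theta(\tau(x))$. If $F$ is simple, then also $\ex(n,\Delta_G)=\Theta(\tau(n))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Keep the columns with the most frequent sum $u$. Under a random partition of the rows into $u$ parts, such a column meets every part with probability $u!/u^u$. So a constant fraction of the columns form a $u$-partite hypergraph. Apply Proposition~\ref{clean}. The resulting $B$ is a configuration in the original matrix, so it avoids $G$.

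(ii) We may assume $x\ge2(j+k)$. Take an optimal hypergraph for $\tau(2x)$, padded to $\lfloor 2x\rfloor$ vertices. A random set of $\lfloor x\rfloor$ vertices contains each edge with probability at least $4^{-(j+k)}$. Now use (i).

(iii) By (i), $\forb_I(x,G)=O(\tau(x))$. An optimal hypergraph for $\tau(x/(j+k))$ becomes a set of columns of $U^{h,0,0}_{\lfloor x/h\rfloor}$ when isolated vertices are added. So (ii) gives the reverse bound.

Let $F$ be simple. A complex with no copy of $\Delta_G$ has no face of size $j+k$, and its incidence matrix avoids $G$. By (i) it has $O(\tau(n))$ faces. Conversely, if a thick $B$ avoids $G$, then the subsets of its edges form a complex with no copy of $\Delta_G$, by Proposition~\ref{zeros}.
\end{proof}

This proves the lower bound of Theorem~\ref{main}. The rows of 1's also force $\tau$ to grow quickly at every scale.

\begin{proposition}\label{lift}
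For $1\le K\le n$ we have $\tau(n/K)=O(K^{-j}\tau(n))$.
\end{proposition}
\begin{proof}
We may assume $K\ge2(j+k)$. Let $B$ be optimal for $\tau(n/K)$, with parts $V_1,\dots,V_h$. Some column of $G$ has more than $j$ 1's, so complete $j$-partite $j$-uniform hypergraphs avoid $G$, and $\tau(n)=\Omega(n^j)$. If $h<j$, then $\ncols B\le(n/K)^j$ and we are done.

Let $h\ge j$, and choose a prime $q$ with $K/2\le q\le K$; then $q\ge h$. Let $B'$ have parts $V_i\times\mathbb F_q$ and edges
\[\{(v_1,P(1)),\dots,(v_h,P(h))\},\]
where $\{v_1,\dots,v_h\}$ is an edge of $B$ with $v_i\in V_i$, and $P$ is a polynomial over $\mathbb F_q$ of degree less than $j$. Then $B'$ is thick, has at most $n$ vertices, and has $q^j\ncols B$ edges.

In a copy of $G$ in $B'$, the $j$ rows of $\one_j$ lie in distinct parts and therefore determine $P$. So all columns of the copy use the same $P$. The edges with a given $P$ form a copy of $B$ together with isolated vertices, and this avoids $G$. Hence $B'$ avoids $G$, and $\tau(n)\ge(K/2)^j\tau(n/K)$.
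\end{proof}

For the upper bound we delete half of the rows at random, again and again, until the column sums are bounded. A set of rows is \emph{shattered} if all (0,1)-patterns occur on it. A simple matrix that avoids $F$ shatters no $d+1$ rows, since on $k$ of them every pattern would occur at least $\mu$ times. The next statement is a consequence of the polynomial proof of Sauer's lemma \cite{Smo}.

\begin{proposition}\label{sample}
Let $A$ be a simple matrix that shatters no $d+1$ rows, and let $R$ contain each row independently with probability $1/2$. The expected number of distinct restrictions of columns of $A$ to $R$ is at least $2^{-d}\ncols A$.
\end{proposition}
\begin{proof}
Regard the monomials $x_S=\prod_{i\in S}x_i$ as real functions on the set of columns. They span all functions. If $|S|=d+1$, some pattern $\sigma$ is missing on $S$, so $\prod_{i\in S}(x_i+\sigma_i-1)$ vanishes on all columns. This expresses $x_S$ through monomials of lower degree. Hence there is a basis of $\ncols A$ monomials of degree at most $d$. The basis monomials with $S\subseteq R$ are linearly independent and depend only on the restriction to $R$, so there are at least that many restrictions. Each has $S\subseteq R$ with probability at least $2^{-d}$.
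\end{proof}

Let $N(x,a,b)$ be the largest number of columns of a simple matrix with at most $x$ rows that avoids $G$ and has all column sums in $[a,b]$. The key point is that halving costs essentially $2^d$, however large $j$ is.

\begin{proposition}\label{halve}
There is a constant $a_0\ge12^4$ such that for $a\ge a_0$ and $\varepsilon=a^{-1/4}$,
\[N(x,a,b)\le2^d(1+\varepsilon)\,N\Big(\frac{1+3\varepsilon}2x,\ \frac{1-3\varepsilon}2a,\ \frac{1+3\varepsilon}2b\Big).\]
\end{proposition}
\begin{proof}
Let $A$ attain $N(x,a,b)>0$. Put each row into $R_1$ independently with probability $\varepsilon$. Put each remaining row into $R_2$ independently with probability $1/2$, and let $R=R_1\cup R_2$.

Call a column \emph{anchored} if it has at least $j$ 1's in $R_1$. The expected number of its 1's in $R_1$ is at least $\varepsilon a=\varepsilon^{-3}\ge2j$. By Chebyshev's inequality it is anchored with probability at least $1-4\varepsilon^3$.

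Fix $R_1$ and group the anchored columns by their restrictions to $R_1$. The columns of one group share $j$ 1's in $R_1$. So on the other rows they form a simple matrix that avoids $F$. Apply Proposition~\ref{sample} to each group and average over $R_1$. The expected number of distinct restrictions of columns of $A$ to $R$ is at least $2^{-d}(1-4\varepsilon^3)\ncols A$.

Each row lies in $R$ with probability $(1+\varepsilon)/2$. For a set $S$ of at least $a$ rows, Chebyshev's inequality gives
\begin{equation}\label{conc}
\frac{1-3\varepsilon}2|S|\le|S\cap R|\le\frac{1+3\varepsilon}2|S|
\end{equation}
with probability at least $1-\varepsilon^2/4$. Discard every column whose support violates (\ref{conc}), and discard all columns if the set of all rows violates it. The expected number of distinct restrictions that remain is at least
\[\big(2^{-d}(1-4\varepsilon^3)-\varepsilon^2/2\big)\ncols A\ge\frac{\ncols A}{2^d(1+\varepsilon)},\]
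provided $a_0$ is large. They form a simple matrix that avoids $G$ and has the required parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that for $1\le K\le n$,
\begin{equation}\label{scale}
N(n,K,2K)=O\big(K^d\,\tau(n/K)\big).
\end{equation}
For $K<a_0$ this follows from Proposition~\ref{tau}(i),(ii). Otherwise apply Proposition~\ref{halve} repeatedly, starting from $(n,K,2K)$, until the second argument drops below $a_0$. Say this takes $m$ steps.

Each step multiplies the second argument by a number in $[3/8,1/2]$. So the values of $\varepsilon$ that occur are at most $1/12$ and increase at least geometrically, and their sum is bounded. The products of the factors $1+\varepsilon$ and $1\pm3\varepsilon$ are therefore bounded above and below by positive constants. The final second argument lies in $[3a_0/8,a_0)$, so $2^m=\Theta(K)$. The final first argument is $O(n/K)$, the final third argument is $O(1)$, and the accumulated factor is $O(2^{md})=O(K^d)$. Proposition~\ref{tau}(i),(ii) now gives (\ref{scale}).

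Summing (\ref{scale}) over $K=2^i$, adding the zero column and using Proposition~\ref{tau}(iii), we get (\ref{sum}). The statement on $\ex(n,\Delta_G)$ is also part of Proposition~\ref{tau}(iii).

(a) By Proposition~\ref{lift}, the $i$th term of (\ref{sum}) is $O(2^{i(d-j)}\tau(n))$. As $j>d$, the sum is $O(\tau(n))$.

(b) Here $d=k-1$. If $\forb_I(x,G)=O(x^\beta)$ for $x\ge1$, then (\ref{sum}) is a geometric sum. It is $O(n^{k-1}+n^\beta)$ when $\beta\ne k-1$. This gives both upper bounds, on taking $\beta$ slightly above $\gamma$ or equal to $\gamma$. Since $X(G)\ge k$, some $(k-1)$-fold product avoids $G$, and it has $\Theta(n^{k-1})$ columns. Finally, one of the finitely many terms in the definition of $\forb_I(n,G)$ has exponent $\gamma$.
\end{proof}

\section{Proof of the theorem on graphs}
To get the lower bound for theta graphs we run the random algebraic construction of Conlon \cite{Con} in all links at once. Liu and Dai \cite{LD} give related lower bounds for extensions of powers of rooted trees. We include the argument because we need $t_0$ to be independent of $r$. It rests on two facts \cite[Lemmas 2.3 and 2.7]{BC}.

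First, if $q>\binom m2$ and $D\ge m-1$, then a uniformly random polynomial of degree at most $D$ over $\mathbb F_q$ vanishes at $m$ given distinct points with probability $q^{-m}$. Second, let $V,V'$ be varieties defined over $\mathbb F_q$ by at most $M$ polynomials of degree at most $M$ in at most $M$ variables. For $q$ large in terms of $M$, the size of $V(\mathbb F_q)\setminus V'(\mathbb F_q)$ is either at most a constant $c_M$ or at least $q/2$.

\begin{proposition}\label{theta}
For each $\ell\ge2$ there is $t_0$ such that $\ex_r(n,\theta_{\ell,t}^{(r)})=\Theta(n^{r-1+1/\ell})$ for all fixed $t\ge t_0$ and $r\ge3$.
\end{proposition}
\begin{proof}
The upper bound follows by applying $\ex(n,\theta_{\ell,t})=O(n^{1+1/\ell})$ \cite{FS} to the link of each $(r-2)$-set.

For the lower bound let $q$ be a large prime, and take $r$ parts, each a copy of $\mathbb F_q^\ell$ of size $N=q^\ell$. The edges are the common zeros of $\ell-1$ independent random polynomials of degree at most $2\ell^2$ in $r\ell$ variables. Their expected number is $N^{r-1+1/\ell}$.

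A \emph{frame} consists of a set $\omega$ with one vertex in each of $r-2$ parts, and two distinct vertices $u,v$ in the union of the other two parts. Let $Z$ count the paths of length $\ell$ from $u$ to $v$ in the link graph of $\omega$. Adding such a path to a union of others brings in $w\le\ell-1$ new inner vertices. If $w\ge1$, it brings in at least $w+1\ge w\ell/(\ell-1)$ new edges. So a union of $2\ell$ paths with $w$ inner vertices has at least $w\ell/(\ell-1)$ edges. By the first fact it is present with probability at most $N^{-w}$. Hence $\mathbb E Z^{2\ell}=O(1)$.

Once the frame is substituted, the paths are the points of one variety outside another, the latter describing coincidences of vertices. Both have complexity bounded in terms of $\ell$ alone. So $Z\le c(\ell)$ or $Z\ge q/2$, and by Markov's inequality $Z>c(\ell)$ has probability $O(N^{-2})$.

For each frame with $Z>c(\ell)$, delete the at most $N$ edges containing $\omega\cup\{u\}$. There are $O(N^r)$ frames, so the expected loss is $O(N^{r-1})$. Any copy of $\theta^{(r)}_{\ell,t}$ in an $r$-partite hypergraph lies in the link of some such $\omega$. So no copy with $t>c(\ell)$ survives. Bertrand's postulate extends the bound to all $n$.
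\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $G=\one_{r-2}\times H$. An $(r-1)$-uniform hypergraph avoids $G$, and so does an $r$-uniform hypergraph with no copy of $H^{(r)}$. By Proposition~\ref{tau}(i), $\tau(n)=\Omega(n^{r-1}+\ex_r(n,H^{(r)}))$.

Conversely, let $B$ be thick and $h$-uniform, and suppose it avoids $G$. If $h<r$, then $\ncols B\le n^{r-1}$. If $h=r$, then $B$ has no copy of $H^{(r)}$, by Proposition~\ref{zeros}.

Suppose $h>r$. Fix $h-3\ge r-2$ vertices of an edge. Their link is a 3-uniform hypergraph in which every pair inside a triple lies in more than $k$ triples. The graph $H$ is a spanning subgraph of a 2-tree, that is, a graph built from a triangle by repeatedly joining a new vertex to both ends of an edge. We can therefore embed $H$ greedily, so that each of its edges lies in a triple of the link. Proposition~\ref{zeros} gives $G\prec B$, a contradiction. With Proposition~\ref{tau}(iii), this proves the first assertion.

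For the listed graphs, $\ex_r(n,H^{(r)})=\Theta(n^{r-1+1/\ell})$. This is due to Mubayi \cite{Mub} for $C_4$ and to Liu \cite{Liu} for $C_6$ and $C_{10}$; for theta graphs it is Proposition~\ref{theta}. As $H$ has minimum degree at least 2, no row of $H$ is entrywise at most another, so $X(G)\ge k$ by Proposition~\ref{XG}. The number $r-1+1/\ell$ is not an integer, and Theorem~\ref{main}(b) applies.
\end{proof}

\section{Proof of the theorem on families}
The family $\mathcal F$ consists of the following matrices, none of which has a zero row.
\begin{itemize}
\item $F_1=T_5$.
\item $F_2$ is the $6\times3$ complement of the incidence matrix of three disjoint edges.
\item $F_3$ is the incidence matrix of the 3-uniform hypergraph with edges
\[\{u_f,v,w\},\quad\{u_f,v_{fg},w\},\quad\{u_f,v_{fg},w_{fgh}\}\qquad(f,g,h\in\{1,2,3\}).\]
\item $F_4=\one_3\times D$, where $D$ consists of two vertex-disjoint 4-cycles.
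\item $F_5$ has three rows of 1's and rows $u_i,v_i,v_i',w_i,w_i'$ for $1\le i\le4$. It has one column for each choice of $i$, $v\in\{v_i,v'_i\}$ and $w\in\{w_i,w'_i\}$. Among the $u$- and $v$-rows this column has 1's exactly in $u_i$ and $v$. Among the $w$-rows it has a 0 exactly in $w$.
\end{itemize}

We begin with the lower bound. Let $q$ be an odd prime and $Q=q^2$. The additive group of $\mathbb F_Q$ is $\mathbb F_q^2$, and $S=\{(x,x^2):x\in\mathbb F_q\}$ is a Sidon set in it: each nonzero element is a difference of two members of $S$ in at most one way.

The rows of the matrix $A_q$ form three copies $Y,Z,W$ of $\mathbb F_Q^2$. Rows in $Y\cup Z$ are \emph{light} and rows in $W$ are \emph{heavy}. The set $\{\beta\}\times\mathbb F_Q\subseteq W$ is \emph{block} $\beta$. For $y=(y_1,y_2)\in Y$, $z=(z_1,z_2)\in Z$ and $s\in S$, put
\[\beta=y_2+z_2-y_1z_1,\qquad\eta=s-y_1-z_1.\]
The corresponding column has 1's in $y$, in $z$, and in all rows of block $\beta$ except the \emph{hole} $(\beta,\eta)$. All its other entries are 0. Then $A_q$ is simple, with $3q^4$ rows and $q^9$ columns. It has the following properties.
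\begin{enumerate}
\item[(P1)] A column has exactly two light 1's, one in $Y$ and one in $Z$, and they determine its block.
\item[(P2)] All heavy 1's of a column lie in its block, where it has exactly one 0.
\item[(P3)] The pairs $(y,z)$ with a given block form a $C_4$-free graph.
\item[(P4)] For a given block and a given $y$, the pairs ($z$, hole) form a $C_4$-free graph. The same holds with $y$ and $z$ exchanged.
\end{enumerate}
The first two are immediate, and the graph in (P3) is a point-line incidence graph. In (P4), $z$ is determined by $z_1$, and the condition $y_1+z_1+\eta\in S$ defines a $C_4$-free graph on the pairs $(z_1,\eta)$ because $S$ is a Sidon set.

\begin{proposition}\label{avoid}
$A_q$ avoids $\mathcal F$.
\end{proposition}
\begin{proof}
In each case suppose that there is a copy.

$F_1$: The last column shows that at least three rows are heavy and lie in one block. Some column of $T_5$ has exactly one 1 in these three rows, contrary to (P2).

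$F_2$: Any two rows have a common 1. So at most two rows are light, and the heavy rows lie in one block. Then both 0's of some column are heavy, and this column also has a heavy 1. This contradicts (P2).

$F_3$: Suppose three columns share two 1's. By (P1) and (P2) they have the same block, whether or not one of these 1's is heavy. If they form an $I_3$ on three further rows, then by (P2) one of those rows is light. Applying this three times, we find a light $u_f$, then a light $v_{fg}$, then a light $w_{fgh}$. One column now has three light 1's, contrary to (P1).

$F_4$: One of the three rows of 1's is heavy, so all columns have the same block, and every heavy row of the copy lies in it. Any two rows of $D$ have a common 0, so by (P2) at most one of them is heavy. Hence one of the two 4-cycles is entirely light, contrary to (P3).

$F_5$: As before, all columns have the same block, and at most one of the $u$- and $v$-rows is heavy. Any two $w$-rows have a common 1, so at most two of them are light. Hence for some $i$ the rows $u_i,v_i,v_i'$ are light and $w_i,w_i'$ are heavy. The four columns with this $i$ contradict (P4).
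\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Proposition~\ref{avoid}, padding with zero rows and Bertrand's postulate give $\forb(n,\mathcal F)=\Omega(n^{9/4})$.

For the upper bound, let $A$ be a set of columns of $U^{a,b,c}_m$ that avoids $\mathcal F$. Any five columns of $T_m$ contain $T_5$, so $A$ uses at most four columns of each triangular factor. Losing a factor $4^c$, we fix these columns and delete the triangular factors.

Record each remaining column by the position of its 1 in each identity factor and of its 0 in each complement factor. This gives an $(a+b)$-partite hypergraph. By Proposition~\ref{clean} we may pass to a 50-thick hypergraph $B$ on some of the parts, losing a constant factor. The corresponding matrix avoids $\mathcal F$. If $B$ has at most two parts, then $\ncols B\le m^2$. So assume it has at least three.

If two parts come from complement factors, then thickness gives three edges that are pairwise disjoint in these two parts. They form $F_2$. If three parts come from identity factors, then thickness lets us embed $F_3$ greedily in these parts. So $B$ has exactly three parts: $V_1$ and $V_2$ from identity factors, and $V_3$ from a complement factor.

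Let $\Gamma$ be the projection of $B$ to $V_1\cup V_2$. Fix three vertices of $V_3$. By thickness, every edge of $\Gamma$ extends to an edge of $B$ that misses all three. So two vertex-disjoint 4-cycles in $\Gamma$ would give $F_4$. Hence $\Gamma$ becomes $C_4$-free after deleting at most four vertices, and it has $O(m^{3/2})$ edges.

Call a vertex of $V_1$ together with a 4-cycle in its link a \emph{cone}. Four vertex-disjoint cones and three further vertices of $V_3$ would give $F_5$. So after deleting at most 15 vertices, and with them at most $15m^2$ edges, every $u\in V_1$ has a $C_4$-free link.

This link joins at most $\delta=\deg_\Gamma(u)$ vertices of $V_2$ to $V_3$. Counting pairs in $V_2$ gives $\sum_{w\in V_3}\binom{\deg w}2\le\binom\delta2$, so by Cauchy--Schwarz the link has at most $m+\delta\sqrt m$ edges. Summing over $u$,
\[\ncols B\le15m^2+m^2+\sqrt m\cdot O(m^{3/2})=O(m^2).\qedhere\]
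\end{proof}

\section{Remark}
By complementation, Theorem~\ref{main} also holds for extensions by rows of 0's, with $I^c$ in place of $I$. In the borderline case $\forb_I(n,G)=\Theta(n^{k-1})$ with $j\le d$, the bound (\ref{sum}) leaves a factor $\log n$. We do not know whether it is ever needed.

We have not settled Conjecture~\ref{conj} for a general single matrix. Theorem~\ref{family} limits the possible proofs. Any argument that replaces a large matrix by a set of columns of a product, without creating new small configurations, would apply to $A_q$, and so cannot exist. A proof must use the fact that only one configuration is forbidden. For a counterexample, a natural first candidate is a host like the rows $W$ of $A_q$, that is, many copies of $I^c$ placed along the diagonal.

\section{AI-assistant disclosure}
The results and the text of this note were produced by an AI model. No proof relies on a computer calculation.

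\begin{thebibliography}{99}
\bibitem{AKRS} R.~P. Anstee, C. Koch, M. Raggi and A. Sali, Forbidden configurations and product constructions, \emph{Graphs Combin.} 30 (2014).
\bibitem{AS05} R.~P. Anstee and A. Sali, Small forbidden configurations IV: the 3 rowed case, \emph{Combinatorica} 25 (2005), 503--518.
\bibitem{survey} R.~P. Anstee and A. Sali, A survey of forbidden configuration results, \emph{Electron. J. Combin.}, DS20 (2025).
\bibitem{ASW} R.~P. Anstee, A. Sali and P. Wu, Forbidding $r$-extension of $C_4$ -- a counterexample of the Anstee-Sali conjecture, arXiv:2608.07646.
\bibitem{AGLP} M. Axenovich, D. Gerbner, D. Liu and B. Patk\'os, Tur\'an problems for simplicial complexes, arXiv:2508.12763.
\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018); arXiv:1506.06406.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).
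\bibitem{Con} D. Conlon, Graphs with few paths of prescribed length between any two vertices, \emph{Bull. Lond. Math. Soc.} 51 (2019).
\bibitem{CPS} D. Conlon, S. Piga and B. Sch\"ulke, Simplicial Tur\'an problems, arXiv:2310.01822.
\bibitem{FS} R.~J. Faudree and M. Simonovits, On a class of degenerate extremal graph problems, \emph{Combinatorica} 3 (1983), 83--93.
\bibitem{Fur} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983).
\bibitem{FL} Z. F\"uredi and R. Luo, Induced Tur\'an problems and traces of hypergraphs, \emph{European J. Combin.} 111 (2023).
\bibitem{LD} C. Liu and J. Dai, Rational Tur\'an exponents of a single $k$-uniform hypergraph, arXiv:2611.07290.
\bibitem{Liu} D. Liu, Extremal problems for suspensions of even cycles, arXiv:2608.22414.
\bibitem{Mub} D. Mubayi, Some exact results and new asymptotics for hypergraph Tur\'an numbers, \emph{Combin. Probab. Comput.} 11 (2002).
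\bibitem{Smo} R. Smolensky, Well-known bound for the VC-dimension made easy, \emph{Comput. Complexity} 6 (1997).
\bibitem{Wu} P. Wu, Polynomial-in-$r$ bounds for forbidden traces of uniform hypergraphs, arXiv:2610.08151.
\end{thebibliography}

\end{document}
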